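\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\LUV}{\Lambda_{\rm UV}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{\bf The Self-Alignment of Composite Leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A $U(1)^3\times CP$ symmetry of the composite sector softens the lepton flavor and CP problems of partial compositeness, but with anarchic mixings present data still require $f=m_*/g_*\gtrsim12$~TeV. We show that this bound can be removed, with no further symmetry and no new mass threshold, if the dimensions of the composite operators drift slowly through $5/2$. We solve the large-$N$ flow of the mixings in closed form, for arbitrary drift and initial conditions. While the mixings are relevant, flavor and CP violation decrease as a power of the scale. Once they become irrelevant, the mass hierarchy is generated and the alignment is preserved. We prove that, without such a crossing, the suppression is at most logarithmic for weakly composite leptons. In an explicit example, valid for all ultraviolet mixing couplings with singular values above one, $\mu\to e\gamma$ and the electron EDM require only $f\gtrsim0.3$~TeV. This is weaker than the flavor-conserving constraints. Large neutrino mixing and an order-one CKM phase can be retained.
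\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A composite Higgs accounts for the weak scale $v=246$~GeV at the price of a tuning of order $v^2/f^2$, where $f=m_*/g_*$ is the ratio of the typical mass and coupling of the new resonances. Collider data place $f$ at about a TeV or above. Searches for flavor and CP violation among leptons are far more demanding, and for a generic composite sector they push $f$ beyond 100~TeV.

This is especially unwelcome in Partial Compositeness (PC)~\cite{Kaplan,bulk}, whose main virtue is to produce hierarchical masses from ultraviolet (UV) couplings that have no structure. The bounds can be evaded by imposing minimal flavor violation and CP~\cite{Redi,GRRV}, but the hierarchies are then an input. They can also be evaded by decoupling the lepton partners at scales far above $m_*$~\cite{multi}. Here we ask how low $f$ can be if there is a single compositeness scale and the elementary--composite mixings are anarchic in the UV.

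Frigerio, Nardecchia, Serra and Vecchi~\cite{FNSV} proposed a $U(1)^3\times CP$ symmetry of the composite sector, broken only by the mixings. It reduces the $\mu\to e\gamma$ amplitude by $\sqrt{m_e/m_\mu}$ and the electron electric dipole moment (EDM) by $m_e/m_\mu$. Their bound $f\gtrsim7$~TeV has since become $f\gtrsim12$~TeV, owing to the measurement~\cite{JILA}.

Two recent works obtain lower scales by letting a non-abelian symmetry emerge below an intermediate flavor scale. In the model of Agashe, Ricci and Sundrum~\cite{ARS} the right-handed mixings are relevant and flow to a flavor-universal fixed point. This realizes minimal flavor violation, with substantially composite right-handed fermions and $m_*\sim10$~TeV. Di~Lecce, Ekhterachian, Pesut and Stelzl~\cite{DEPS} use $U(3)\times CP$ to align the dipoles with the Yukawa couplings (see also~\cite{FPP}). Flavor-changing $Z$ couplings generically survive. They allow $m_*$ of a few TeV, and forthcoming experiments will probe scales ten times higher.

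In this paper we show that the abelian symmetry of~\cite{FNSV} suffices to make \emph{all} charged-lepton flavor and CP violation power suppressed in $m_*/\LUV$, while both chiralities of every lepton remain almost elementary. We change one hypothesis. Scaling dimensions are usually taken to be constant between the cutoff $\LUV$ and $m_*$. However, if $m_*$ is generated by a nearly marginal coupling~\cite{GW}, that coupling varies by order one over this range, and the dimensions vary with it. We consider the case in which the lepton mixings are relevant in the UV and irrelevant in the infrared (IR).

Several ingredients are known. The alignment of relevant mixings at a fixed point is used in~\cite{ARS}, and the suppression of flavor violation by conformal running goes back to~\cite{NS}. Flavor breaking confined to UV kinetic terms appears in~\cite{GIM}, and abelian bulk symmetries in~\cite{CFW}. Drifting dimensions are dual to position-dependent bulk masses~\cite{AS,HS}. What is new here is that the alignment survives when the mixings leave the fixed point and become small, so that it can be made independent of the degree of compositeness.

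In section~\ref{sec:align} we solve the flow of the mixings, show that a crossing of $5/2$ is needed, and bound the residual misalignment uniformly in the UV couplings. Our assumptions and a five-dimensional realization are given in appendix~\ref{app:ass}.

Section~\ref{sec:nu} treats neutrino masses. In section~\ref{sec:clfv} we derive the constraints from charged leptons and compare them with those of earlier scenarios. The Wilson coefficients are computed in appendix~\ref{app:wilson}, and corrections to the large-$N$ limit are examined in appendix~\ref{app:N}.

In section~\ref{sec:ckm} we show that the mechanism is compatible with the CKM phase, and estimate the effect of that phase on the electron EDM. We conclude in section~\ref{sec:end}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flavor alignment from flavor anarchy}\label{sec:align}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The elementary leptons $\psi=\ell,e$ couple to composite operators through
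\be\label{mix}
g_*\,\epsilon^\psi_{ai}\,\overline O^\psi_a\psi_i+{\rm h.c.}\,,\qquad a,i=1,2,3\,.
\ee
The composite sector respects $U(1)^3\times CP$, and both $O^\ell_a$ and $O^e_a$ have unit charge under the $a$-th $U(1)$. We drop the label $\psi$ when possible. At the cutoff, $\epsilon$ is an arbitrary invertible complex matrix $\epsilon_0$, whose smallest singular value we call $s$. We use the variable $t=\ln(\LUV/\mu)$, which runs from $0$ to $L=\ln(\LUV/m_*)$, and write the dimension of $O_a$ as $5/2+\gamma_a(t)$.

At leading order in $1/N\sim g_*^2/16\pi^2$ the mixings are renormalized only by the dimension of $O_a$ and by the self-energy of $\psi$~\cite{CP,ARS}:
\be\label{RG}
\frac{d\epsilon}{dt}=-\gamma(t)\,\epsilon-\frac12\,\epsilon\,\epsilon^\dagger\epsilon\,,\qquad\gamma=\diag(\gamma_a)\,.
\ee
The cubic term comes from $\langle O_a\overline O_b\rangle$, which is diagonal by $U(1)^3$ and positive by unitarity. We have normalized each $O_a$ so that its coefficient is $1/2$.

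Only $X=\epsilon\epsilon^\dagger$ is invariant under rotations of the elementary fields. We parametrize it by
\be\label{def}
(X^{-1})_{ab}=\frac{\delta_{ab}+\theta_{ab}}{\epsilon_a\epsilon_b}\,,\qquad\epsilon_a>0\,,\quad\theta=\theta^\dagger\,,\quad\theta_{aa}=0\,.
\ee
In terms of the fields $\chi_a=\sum_i\epsilon_{ai}\psi_i/\epsilon_a$ the Lagrangian reads
\be\label{chi}
(\delta_{ab}+\theta_{ab})\,\overline\chi_a\,i\gamma^\mu D_\mu\chi_b+\left(g_*\epsilon_a\overline O_a\chi_a+{\rm h.c.}\right).
\ee
Thus $\epsilon_a$ is the degree of compositeness, and the \emph{misalignment} $\theta$ contains all the symmetry breaking. For $\theta^\ell=\theta^e=0$ the full lepton sector conserves $U(1)^3\times CP$. In the triangular basis of~\cite{FNSV} one has $\theta_{12}=-c_1/\sqrt{1+|c_1|^2}$, with $c_1$ taken there to be of order one.

The flow can be integrated exactly. Eq.~(\ref{RG}) gives $\dot X=-\{\gamma,X\}-X^2$, so the inverse matrix obeys the linear equation $d X^{-1}/dt=\{\gamma,X^{-1}\}+1$. Define
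\be\label{wI}
w_a(t)=\exp\Big(-2\int_0^t\gamma_a\,dt'\Big)\,,\qquad I_a(t)=\int_0^tw_a\,dt'\,,\qquad K=(\epsilon_0\epsilon_0^\dagger)^{-1}\,.
\ee
The matrix $Z=w^{1/2}X^{-1}w^{1/2}$, with $w=\diag(w_a)$, satisfies $\dot Z=w$. Hence $Z=K+\diag(I_a)$, and
\be\label{sol}
\epsilon_a^2=\frac{w_a}{Z_a}\,,\qquad\theta_{ab}=\frac{K_{ab}}{\sqrt{Z_aZ_b}}\quad(a\ne b)\,,\qquad Z_a\equiv K_{aa}+I_a\,.
\ee
Physically, $Z$ is the kinetic matrix of the fields $\epsilon_0\psi$. The composite sector adds only to its diagonal entries, and thereby dilutes the anarchic part $K$.

Two consequences follow. First, $\dot Z_a/Z_a=\epsilon_a^2$, so that
\be\label{mono}
\frac{d\theta_{ab}}{dt}=-\frac12\left(\epsilon_a^2+\epsilon_b^2\right)\theta_{ab}\,.
\ee
The misalignment never grows, whatever the dimensions are. Second, $0<K\le s^{-2}$ implies $\|K-\frac12s^{-2}\|\le\frac12s^{-2}$. The off-diagonal entries of $K$ are therefore at most $\frac12s^{-2}$ in modulus, and
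\be\label{bound}
|\theta_{ab}|\le\frac1{2s^2\sqrt{I_aI_b}}
\ee
for all values of the angles and phases in $\epsilon_0$. From now on, quantities with no argument are evaluated at $t=L$.

\subsection{The need for a crossing}\label{sec:nogo}

Suppose that $\gamma_a$ never passes from negative to positive values as $t$ increases. This includes all constant dimensions. Then $w_a$ is largest at an endpoint, and $I_a\le L(1+w_a)=L(1+\epsilon_a^2Z_a)$. For $L\epsilon_a^2<1$ this gives
\be\label{nogo}
Z_a\le\frac{K_{aa}+L}{1-L\epsilon_a^2}\,.
\ee
If this holds for two flavors with $\epsilon_{a,b}^2\le1/(2L)$, then
\be
|\theta_{ab}|\ge\frac{|K_{ab}|}{2\sqrt{(K_{aa}+L)(K_{bb}+L)}}\,.
\ee
Weakly composite leptons are thus aligned at most logarithmically. For constant $\gamma_a>0$ one has $I_a<1/(2\gamma_a)$, a number of order a few, which supports the estimate $\theta\sim1$ of~\cite{FNSV}. For constant $\gamma_a<0$ the alignment is a power law, as in~\cite{ARS}. In that case, however, $\epsilon_a^2\to2|\gamma_a|$, so it cannot apply to both chiralities of a light lepton.

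\subsection{Drifting dimensions}\label{sec:drift}

Now let $\gamma_a$ be negative for $t<t_a$ and positive for $t>t_a$. Unitarity requires $\gamma_a\ge-1$. The result is governed by the two areas
\be
A_a=2\int_0^{t_a}|\gamma_a|\,dt\,,\qquad B_a=2\int_{t_a}^L\gamma_a\,dt\,.
\ee
The function $w_a$ rises from $1$ to $e^{A_a}$ and then falls to $e^{A_a-B_a}$. Since $\dot w_a\le2w_a$, we have $\frac12(e^{A_a}-1)\le I_a\le Le^{A_a}$. Eqs.~(\ref{sol}) and (\ref{bound}) then give, for any such profile,
\be\label{main}
|\theta_{ab}|\le\frac{1}{s^2\sqrt{(e^{A_a}-1)(e^{A_b}-1)}}\,,\qquad
\frac{e^{-B_a}}{L+s^{-2}e^{-A_a}}\le\epsilon_a^2\le\frac{2\,e^{-B_a}}{1-e^{-A_a}}\,.
\ee
This is our main result. \emph{The misalignment is set by $A_a$ and the compositeness by $B_a$, and the two are independent.} Both areas are naturally proportional to $L$. Hence $\theta$ is suppressed by a power of $m_*/\LUV$, and modest differences among the $\gamma_a$ produce hierarchical Yukawa couplings
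\be\label{yuk}
y_a=g_*\,c_a\,\epsilon^\ell_a\epsilon^e_a\,,
\ee
where the $c_a$ are real numbers of order one.

The simplest profile is linear, and is realized in appendix~\ref{app:ass}:
\be\label{lin}
\gamma_a(t)=-\eta_a+(\eta_a+\sigma_a)\,t/L\,,\qquad\eta_a,\sigma_a>0\,.
\ee
Here $w_a$ is a Gaussian, and
\be\label{gauss}
A=\frac{\eta^2L}{\eta+\sigma}\,,\qquad B=\frac{\sigma^2L}{\eta+\sigma}\,,\qquad
I=\frac{e^A}{2}\sqrt{\frac{\pi L}{\eta+\sigma}}\left({\rm erf}\sqrt A+{\rm erf}\sqrt B\right).
\ee
Note that $A+\sqrt{AB}=\eta L$. At fixed $\eta_a$ and $B_a$, the misalignment therefore decreases as $(m_*/\LUV)^{(\eta_a+\eta_b)/2}$, up to a factor $e^{{\cal O}(\sqrt L)}$.

As a benchmark we take $g_*=4$ and $L=33$, which corresponds to $\LUV\simeq10^{18}$~GeV for $f=1$~TeV. The profiles are listed in table~\ref{tab:bench}, and for simplicity are the same for $\ell$ and $e$. We allow any UV couplings $g_*\epsilon_0^{\ell,e}$ whose singular values are at least one, that is $s\ge1/4$. The term $K_{aa}\le16$ then affects the masses by less than one percent, and Eq.~(\ref{bound}) gives
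\be\label{thetamax}
|\theta^{\ell,e}_{ab}|\le1.2\times10^{-3}\,.
\ee

\begin{table}[t]
\centering
\begin{tabular}{c|cc|ccc|cc}
$a$&$\eta_a$&$\sigma_a$&$A_a$&$B_a$&$I_a$&$g_*\epsilon_a^2$&$\sqrt2\,m_a/v$\\\hline
$e$&0.45&0.62&6.25&11.86&$5.1\times10^3$&$2.9\times10^{-6}$&$2.8\times10^{-6}$\\
$\mu$&0.40&0.39&6.68&6.35&$9.2\times10^3$&$6.1\times10^{-4}$&$5.9\times10^{-4}$\\
$\tau$&0.35&0.25&6.74&3.44&$1.1\times10^4$&$9.8\times10^{-3}$&$1.0\times10^{-2}$
\end{tabular}
\caption{\small Benchmark profiles, evaluated with Eq.~(\ref{gauss}) for $g_*=4$ and $L=33$. The last column uses the running masses at 1~TeV quoted in~\cite{FNSV}.}
\label{tab:bench}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Neutrino masses}\label{sec:nu}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Neutrino mixing must break the emergent $U(1)^3$ by a large amount. The single-spurion textures of~\cite{FNSV} rely on $\theta\sim1$ and are lost here, but their class 0M remains available. Following that paper, we couple $\ell_i$ to two or more fermionic operators $\tilde O$ that are neutral under $U(1)^3$. The couplings $g_*\tilde\epsilon_0$ are anarchic, and the operators have comparable dimensions $5/2+\tilde\gamma$, with $\tilde\gamma>0$ at all scales. Being neutral, they generate no charged-lepton Yukawa coupling.

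At large $N$ these couplings feel the flow of section~\ref{sec:align} only through the normalization of $\ell$. Up to corrections of order $\theta$, the fields $\chi_a$ are the charged-lepton mass eigenstates. Taking $\tilde\gamma$ constant, the Majorana mass matrix in this basis is
\be\label{mnu}
m^\nu_{ab}\simeq\frac{(g_*v)^2}{m_*}\,e^{-2\tilde\gamma L}\,\frac{(\tilde n^T\tilde c\,\tilde n)_{ab}}{\sqrt{Z^\ell_aZ^\ell_b}}\,,\qquad\tilde n=\tilde\epsilon_0(\epsilon^\ell_0)^{-1}\,,
\ee
with $\tilde c$ a real symmetric matrix of order one. The numerator is complex and anarchic. In the benchmark the three factors $(Z_a^\ell)^{-1/2}$ are in the ratio $1:0.74:0.68$, so the PMNS angles and phases are of order one. For $f=1$~TeV, a mass of $0.05$~eV corresponds to $\tilde\gamma\simeq0.3$.

Having comparable $Z^\ell_a$ is a condition on the profiles. At fixed $B_a$, a shift of $0.1$ in $\eta^\ell_a$ changes $(Z^\ell_a)^{-1/2}$ by about a factor of three.

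The new couplings do not spoil the alignment. They add at most $\tilde n^\dagger\tilde n/(2\tilde\gamma)$ to $K$, see Eq.~(\ref{rect}) below. This multiplies the bound (\ref{bound}) by at most $1+\|\tilde\epsilon_0\|^2/(2\tilde\gamma)$, a 10\% effect for $g_*\|\tilde\epsilon_0\|=1$. Their direct contribution to flavor-changing currents has a coefficient of order $e^{-2\tilde\gamma L}/(Z^\ell f^2)\lesssim10^{-12}/f^2$, which is negligible.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flavor and CP violation in charged leptons}\label{sec:clfv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the basis (\ref{chi}), every operator generated by the composite sector conserves $U(1)^3\times CP$. With the power counting of~\cite{SILH,FNSV}, the mass and dipole terms are
\be\label{eft}
-\sum_a\bar m_a\,\overline\chi^\ell_a\chi^e_a+\frac{e}{16\pi^2f^2}\sum_ar_a\bar m_a\,\overline\chi^\ell_a\sigma^{\mu\nu}\chi^e_a\,F_{\mu\nu}+{\rm h.c.}\,,
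\ee
where $\bar m_a=y_av/\sqrt2$ and the $r_a$ are unknown real numbers of order one. Let $D$ be the matrix $\diag(r_a\bar m_a)$ expressed in the canonically normalized mass basis. In appendix~\ref{app:wilson} we find, to leading order in $\theta$ and in the mass ratios,
\begin{align}
D_{21}&=(r_2-r_1)\,m_e\,\theta^\ell_{21}\,,\qquad D_{12}=(r_2-r_1)\,m_e\,\theta^e_{12}\,,\label{D12}\\
{\rm Im}\,D_{11}&=m_e\sum_{a=2,3}(r_a-r_1)\,\frac{m_e}{m_a}\,{\rm Im}\big(\theta^e_{1a}\theta^\ell_{a1}\big)\,.\label{D11}
\end{align}
Setting $\theta\sim1$ reproduces the estimates of~\cite{FNSV}. The $\mu\to e\gamma$ amplitude gains one power of $\theta$, and the EDM gains two. Eq.~(\ref{D12}) also shows that both chiralities must be aligned to suppress $\mu\to e\gamma$, which is why the obstruction of section~\ref{sec:nogo} matters.

The standard expressions for the observables, as collected in~\cite{FNSV}, become
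\begin{align}
{\rm Br}(\mu\to e\gamma)&=\frac{3\alpha}{2\pi}\frac{v^4}{f^4}\frac{|D_{12}|^2+|D_{21}|^2}{m_\mu^2}\nonumber\\
&=2.9\times10^{-10}\,(r_2-r_1)^2\left(|\theta^\ell_{12}|^2+|\theta^e_{12}|^2\right)\Big(\frac{\rm TeV}{f}\Big)^4,\label{br}\\
d_e&=\frac{e\,{\rm Im}\,D_{11}}{8\pi^2f^2}=1.22\times10^{-25}\,e\,{\rm cm}\times\frac{{\rm Im}\,D_{11}}{m_e}\Big(\frac{\rm TeV}{f}\Big)^2.\label{de}
\end{align}
The operators $(H^\dagger i\overleftrightarrow D_{\!\mu}H)(\overline\chi_a\gamma^\mu\chi_a)$ have coefficients $c'_a\epsilon_a^2/f^2$, with $c'_a$ real. In the mass basis they give
\be\label{CH}
C^{H\ell}_{12}=\frac1{f^2}\Big[-c'_1(\epsilon^\ell_1)^2\,\theta^\ell_{12}+c'_2(\epsilon^\ell_2)^2\,\frac{m_e}{m_\mu}\,\theta^e_{12}\Big]\,,
\ee
and the same with $\ell\leftrightarrow e$. Flavor-changing $Z$ couplings are thus suppressed together with the dipoles.

\subsection{Constraints on the aligned scenario}

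We take $|r_a-r_1|\le1$ and $|c'_a|\le1$, and give $\theta$ the largest modulus allowed by (\ref{thetamax}) and the least favorable phases. At $f=1$~TeV,
\be\label{pred}
{\rm Br}(\mu\to e\gamma)<9\times10^{-16}\,,\quad|d_e|<9\times10^{-34}\,e\,{\rm cm}\,,\quad|C^{H\ell,He}_{12}|<\frac{1.8\times10^{-9}}{{\rm TeV}^2}\,.
\ee
The experimental limits are $1.5\times10^{-13}$~\cite{MEG}, $4.1\times10^{-30}\,e$~cm~\cite{JILA}, and $4.9\times10^{-6}$~TeV$^{-2}$ from $\mu\to e$ conversion in gold~\cite{FNSV}. The other operators matter less. The operator $|H|^2\overline\ell He$ has the flavor structure of $D$, and by the two-loop formula in~\cite{FNSV} it changes the dipole by less than one percent. Four-lepton operators carry a factor $\theta$ and two more powers of $\epsilon_a$.

\begin{table}[t]
\centering
\begin{tabular}{l|l|c|c}
Observable&Present limit&$\theta=1$&Eq.~(\ref{thetamax})\\\hline
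$\mu\to e\gamma$&$1.5\times10^{-13}$&6.6&0.27\\
$d_e$&$4.1\times10^{-30}\,e$ cm&12&0.015\\
$\mu\,{\rm Au}\to e\,{\rm Au}$ ($Z$ exchange)&$7\times10^{-13}$&0.4&0.02\\\hline
&Projected limit&&\\\hline
$\mu\to e\gamma$&$6\times10^{-14}$&8.3&0.34\\
$\mu\to eee$ (dipole)&$10^{-16}$&12&0.47\\
$\mu\,{\rm Al}\to e\,{\rm Al}$ (dipole)&$8\times10^{-17}$&10&0.41\\
$d_e$&$10^{-32}\,e$ cm&240&0.30
\end{tabular}
\caption{\small Lower bounds on $f$ in TeV, for $g_*=4$ and unit strong-sector coefficients. The column $\theta=1$ updates the estimates of~\cite{FNSV}, keeping one term at a time. The last column uses the worst case (\ref{pred}); an entry below $v$ means that there is no constraint. The projections are those collected in~\cite{DEPS}. The dipole contributions to $\mu\to eee$ and to conversion in aluminum are $6.1\times10^{-3}$ and $2.6\times10^{-3}$ times ${\rm Br}(\mu\to e\gamma)$~\cite{muon}.}
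\label{tab:bounds}
\end{table}

The bounds on $f$ are shown in table~\ref{tab:bounds}. The strongest present bound drops from 12~TeV to 0.27~TeV, and none of the projections exceeds 0.5~TeV.

Flavor-conserving observables are now the leading leptonic constraints. For $\epsilon_3^2\simeq y_\tau/g_*$, the $Z$ couplings require $m_*\gtrsim0.8\sqrt{g_*}$~TeV~\cite{DEPS}, or $f\gtrsim0.4$~TeV in our benchmark. This is also the lowest scale found in~\cite{DEPS} when minimal flavor violation and CP are imposed by hand. The muon magnetic moment is shifted by $r_2m_\mu^2/(4\pi^2f^2)$, which is below $10^{-9}$ for $f\gtrsim0.5$~TeV.

No accident in the UV couplings is needed. At $f=1$~TeV present data allow $|\theta_{ab}|\le0.016$, and Eq.~(\ref{bound}) guarantees this for $s\ge0.07$. For a $3\times3$ matrix with independent complex Gaussian entries of unit variance, ${\rm Prob}(s^2\ge x)=e^{-3x}$~\cite{Edelman}. At least 97\% of such pairs $(\epsilon_0^\ell,\epsilon^e_0)$ are therefore allowed.

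Smaller values of $A_a$ would give observable signals, with a characteristic correlation. We drop the $\tau$ term in (\ref{D11}), which is suppressed by $m_\mu/m_\tau$, and use $2|{\rm Im}\,\theta^e_{12}\theta^\ell_{21}|\le|\theta^e_{12}|^2+|\theta^\ell_{12}|^2$. Then
\be
|d_e|\lesssim1.5\times10^{-31}\,e\,{\rm cm}\times\frac{{\rm Br}(\mu\to e\gamma)}{1.5\times10^{-13}}\;\frac{(f/{\rm TeV})^2}{|r_2-r_1|}\,.
\ee
An EDM found just below the present limit would thus disfavor this scenario for $f\sim1$~TeV.

\subsection{Comparison with non-abelian scenarios}

A $U(3)$ symmetry with generic mixings protects the dipoles, but leaves $C^{H\ell,He}_{12}$ at about their anarchic size $\sqrt{y_ey_\mu}/(g_*f^2)$. For couplings of this size, Ref.~\cite{DEPS} quotes a present bound $m_*\gtrsim2.9\sqrt{g_*}$~TeV and a future reach of $20\sqrt{g_*}$~TeV. At $g_*=4$ these are 5.8~TeV and 40~TeV. The couplings in (\ref{pred}) are more than five thousand times smaller. Our strongest present and future flavor bounds are $m_*\gtrsim1.1$~TeV and $1.9$~TeV, and they decrease further as $A_a$ grows.

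In~\cite{ARS} the aligned fermions are still at the fixed point at $m_*$, so the right-handed electron has a compositeness $\epsilon_R$ of order one. Contact interactions then require $f\gtrsim4\epsilon_R^2$~TeV, and the $Z$ couplings require $f\gtrsim8\epsilon_R$~TeV unless a custodial parity protects them~\cite{DEPS}. In our benchmark the electron has $\epsilon_1<10^{-3}$, and neither constraint applies to it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The CKM phase}\label{sec:ckm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Complete alignment in the quark sector would remove the CKM angles and phase. We avoid this by combining two known devices. As in~\cite{CFW}, the doublet $q$ mixes with separate partners $O^{q_u}_a$ and $O^{q_d}_a$ for the up and down sectors. We give each sector its own $U(1)^3$. As in~\cite{ARS}, the CKM hierarchy comes from the wave function of $q$. The singlets $u$ and $d$ align as in section~\ref{sec:align}.

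The doublet mixing is now a $6\times3$ matrix. Direct differentiation shows that $\dot X=-\{\gamma,X\}-X^2$ is solved, for any number of operators, by
\be\label{rect}
X=w^{1/2}\epsilon_0\big(1+\epsilon_0^\dagger I\epsilon_0\big)^{-1}\epsilon_0^\dagger w^{1/2}\,,\qquad I=\diag(I_a)\,.
\ee
The fields $\epsilon_0^{q_d}q$ therefore have kinetic matrix $K+I^{q_d}+n^\dagger I^{q_u}n$, where $n=\epsilon_0^{q_u}(\epsilon_0^{q_d})^{-1}$ is complex and anarchic. After rescaling the fields by $(I^{q_d})^{1/2}$, this matrix becomes $1+\zeta R\zeta$, with
\be
\zeta=\diag\Big(\sqrt{I_3^{q_d}/I_i^{q_d}}\Big)\,,\qquad R=\big(K+n^\dagger I^{q_u}n\big)/I_3^{q_d}\,.
\ee
We choose profiles with $\|R\|\lesssim1$ and $\zeta\sim\diag(\lambda_C^3,\lambda_C^2,1)$, where $\lambda_C=0.225$. This needs $A_1^{q_d}-A_3^{q_d}\simeq9$ and $A_2^{q_d}-A_3^{q_d}\simeq6$.

For $P=R^{1/2}\zeta$ we have $(1+P^\dagger P)^{-1/2}=1+P^\dagger h(PP^\dagger)P$, where $h(x)=[(1+x)^{-1/2}-1]/x$ obeys $|h|\le1/2$. Hence $(1+\zeta R\zeta)^{-1/2}=1+\zeta R'\zeta$, with $\|R'\|\le\|R\|/2$. The canonically normalized mixings are
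\be
\epsilon^{q_d}_{ai}=\epsilon^{q_d}_a\,(1+\zeta R'\zeta)_{ai}\,,\qquad\epsilon^{q_u}_{ai}=\epsilon^{q_u}_a\,n'_{ai}\,\zeta_i\,,\qquad n'=n(1+\zeta^2R')\,,
\ee
where $(\epsilon^{q_d}_a)^2=w^{q_d}_a/I^{q_d}_a$ and $(\epsilon^{q_u}_a)^2=w^{q_u}_a/I^{q_d}_3$.

For aligned singlets, the up-type Yukawa matrix is $y^u_{ia}=\zeta_i\,n'^*_{ai}\,\rho_a$, with $\rho_a\sim g_*\epsilon_a^{q_u}\epsilon^u_a$. This is the usual anarchic texture with complex coefficients. Its eigenvalues are of order $\zeta_i\rho_i$, and its left-handed angles are of order $\zeta_i/\zeta_j$ for $i<j$, with unsuppressed phases~\cite{anarchy}. The down-type angles, of order $\zeta_i\zeta_j$, are no larger. The CKM matrix thus has the observed hierarchy and a phase of order one.

For $\theta^{u,d}=0$ each quark dipole matrix has the form $y\,r$, with $r$ real and diagonal. In the mass basis it becomes $y_{\rm diag}\,U_R^\dagger rU_R$, with $U_R$ unitary, and its diagonal entries are real. The quark electric and chromo-electric dipole moments therefore vanish at leading order in $1/N$, as they do under the non-abelian symmetries of~\cite{RW}.

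Loops of elementary quarks do transmit a phase $\varphi_q$ to $r_1$, which we can only estimate by power counting. It must be proportional to a CP-odd flavor singlet, that is, to the imaginary part of a closed chain of entries of the matrices $X$. For $\theta^{u,d}=0$ the chain needs at least three distinct rows of the doublet mixing. The rows of $\epsilon^{q_u}$ and the third row of $\epsilon^{q_d}$ are parallel up to angles $\lambda_C^2$, so a chain among them has a phase of order $\lambda_C^4$. A chain through either of the other two rows contains two overlaps of order $\lambda_C^2$ or smaller. For $\theta^u\ne0$ there are also chains of length two, led by $X^{q_u}_{23}X^u_{32}$. Counting a single loop factor in both cases,
\be
\varphi_q\sim\frac{g_*^2}{16\pi^2}\,\lambda_C^4\big(\epsilon_3^{q_u}\epsilon_2^{q_u}\epsilon_3^{q_d}\big)^2+\frac{y_ty_c}{16\pi^2\lambda_C^2}\,|\theta^u_{23}|\,.
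\ee
For the representative values $\epsilon_3^{q_u}=0.3$, $\epsilon_2^{q_u}=0.15$ and $\epsilon_3^{q_d}=0.06$, the first term is $2\times10^{-9}$. The top mass then calls for $\epsilon^u_3\simeq0.7$, which follows from a constant $\gamma_3^u\simeq-0.25$, and so $I_3^u\simeq3\times10^7$. With $I_2^u\sim10^4$ and $s\ge1/4$, Eq.~(\ref{bound}) gives $|\theta^u_{23}|\lesssim1.5\times10^{-5}$, and the second term is at most about $5\times10^{-9}$. At $f=1$~TeV the induced $d_e$ is of order $10^{-33}\,e$~cm or less. This is comparable to the bound in (\ref{pred}), and more than three orders of magnitude below the experimental limit.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that a composite sector can transfer its $U(1)^3\times CP$ symmetry to the elementary leptons, even if the UV mixings break it completely. Our results are the following.
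\begin{itemize}
\item At large $N$, the misalignment is given exactly by Eq.~(\ref{sol}) and never increases toward the IR.
\item For weakly composite leptons, a power suppression requires a dimension to cross $5/2$ from below. When the dimensions do cross, the alignment and the masses are controlled by independent quantities, Eq.~(\ref{main}).
\item In an explicit example, the bound from lepton flavor and CP violation falls from $f\gtrsim12$~TeV to $f\gtrsim0.3$~TeV, below the flavor-conserving constraints.
\end{itemize}

The sign and size of the drift are assumptions. They hold in an open region of parameters of a five-dimensional effective theory, but we have no microscopic four-dimensional model. The numerical bounds also carry the usual order-one uncertainty from the strong-sector coefficients.

We do not claim that $f=0.3$~TeV is viable in a complete model. Higgs couplings, electroweak data, direct searches and quark flavor violation still apply, and we have not reanalyzed them. In this scenario it is those measurements that determine the compositeness scale.

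\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Assumptions and a five-dimensional realization}\label{app:ass}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We make the following assumptions.
\begin{itemize}
\item[(a1)] The composite sector has one mass scale $m_*$, one coupling $g_*$, and an expansion in $1/N\sim g_*^2/16\pi^2$. Dipoles carry a loop factor, as in~\cite{FNSV,DEPS}. If they arise at tree level, $f$ should be replaced by $m_*/4\pi$ in all dipole bounds.
\item[(a2)] It respects $U(1)^3\times CP$, extended to quarks in section~\ref{sec:ckm}. The strong CP problem is left to a separate mechanism.
\item[(a3)] The UV mixings are arbitrary complex matrices, subject only to a lower bound on $s$.
\item[(a4)] A CP-even, flavor-neutral coupling runs slowly between $\LUV$ and $m_*$, and makes the lepton $\gamma_a$ change sign as in section~\ref{sec:drift}.
\item[(a5)] Symmetry-breaking deformations other than the mixings are negligible at $m_*$.
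\end{itemize}
Only (a4) is a new dynamical ingredient with respect to~\cite{FNSV}. For $L=33$, (a5) holds if those deformations have dimension five or more. For example, a direct Yukawa coupling to a Higgs operator of dimension two shifts $y$ by about $e^{-L}/Z\sim10^{-18}$. The smallest effect we have kept corresponds to $y_e\theta^2m_e/m_\mu\sim10^{-14}$.

To realize these assumptions, take a slice of AdS$_5$ with $ds^2=e^{-2t}dx^2-dt^2/k^2$ and $0\le t\le L$. The symmetry holds in the bulk and on the IR boundary. A bulk scalar with potential $V=-4bk^2\phi$ and negligible backreaction obeys $\ddot\phi-4\dot\phi=-4b$, so that
\be
\phi(t)=\phi_0+bt+\phi_1e^{4(t-L)}\,.
\ee
This field can stabilize the extra dimension~\cite{GW}. An order-one difference between its boundary values then gives $L\sim1/b$.

Each $O_a$ corresponds to a bulk fermion $\Psi_a$ with mass $k(\mu_a+\kappa_a\phi)\equiv k[1/2+\gamma_a(t)]$, with the opposite overall sign for the singlets. The real constants $\mu_a$ and $\kappa_a$ are both allowed by the symmetry. They give the profile (\ref{lin}), with $\eta_a+\sigma_a=\kappa_abL$. The $\phi_1$ term multiplies $w_a(L)$ by a real factor of order one, which we absorb in $c_a$.

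The zero mode is $\Psi_a\propto e^{3t/2}\sqrt{w_a(t)}$, and its bulk kinetic term is proportional to $\int dt\,e^{-3t}|\Psi_a|^2=I_a$. The UV boundary breaks the symmetry through an arbitrary positive kinetic matrix $K$, so the total is $Z=K+\diag(I_a)$. The normalized mode couples to the IR boundary with strength $\sqrt{w_a/Z_a}$. This reproduces Eq.~(\ref{sol}) for any profile, without expanding in $\dot\gamma_a$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the Wilson coefficients}\label{app:wilson}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We choose the signs of the fields so that $\bar m_a>0$. The mass eigenstates are defined by $\chi^\psi=V^\psi\psi'$, where
\be
V^{\psi\dagger}(1+\theta^\psi)V^\psi=1\,,\qquad V^{\ell\dagger}\bar m\,V^e=m\equiv\diag(m_e,m_\mu,m_\tau)\,.
\ee
The $m_i$ are the singular values of $(1+\theta^\ell)^{-1/2}\bar m\,(1+\theta^e)^{-1/2}$, so $m_i/\bar m_i=1+{\cal O}(\theta)$. The defining equations imply $\bar mV^e=(1+\theta^\ell)V^\ell m$ and $\bar mV^\ell=(1+\theta^e)V^em$. Combining them gives the exact relation
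\be\label{exact}
(\bar m_a^2-m_i^2)\,V^e_{ai}=m_i\left[\bar m_a(\theta^\ell V^\ell)_{ai}+m_i(\theta^eV^e)_{ai}\right],
\ee
and the same with $\ell\leftrightarrow e$. For $a\ne i$, after dividing by $\bar m_a^2-m_i^2$, the moduli of the two coefficients on the right add up to $m_i/|\bar m_a-m_i|$. This is at most about one, so no term of the expansion in $\theta$ is enhanced by a large mass ratio. We may take $V^\psi_{ii}=1+{\cal O}(\theta^2)$, and for $a\neq i$
\be\label{V}
V^e_{ai}=\frac{m_i\,(m_a\theta^\ell_{ai}+m_i\theta^e_{ai})}{m_a^2-m_i^2}+{\cal O}\Big(\frac{m_i\,\theta^2}{|m_a-m_i|}\Big)\,,
\ee
and likewise for $V^\ell$ with $\ell\leftrightarrow e$.

Separating the part of the dipole that is proportional to the mass matrix, we have
\be
D_{ij}=r_1m_i\delta_{ij}+\sum_{a=2,3}(r_a-r_1)\,V^{\ell*}_{ai}\,\bar m_a\,V^e_{aj}\,.
\ee
By (\ref{V}), $\bar m_aV^\psi_{a1}={\cal O}(m_e\theta)$ for $a=2,3$. Only $a=2$ contributes to $D_{21}$ at first order:
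\be
D_{21}=(r_2-r_1)\frac{m_em_\mu}{m_\mu^2-m_e^2}\left(m_\mu\theta^\ell_{21}+m_e\theta^e_{21}\right)+{\cal O}(m_e\theta^2)\,.
\ee
The entry $D_{12}$ follows by complex conjugation and $\ell\leftrightarrow e$. For the EDM we use
\be
{\rm Im}\left[(m_a\theta^e_{1a}+m_e\theta^\ell_{1a})(m_a\theta^\ell_{a1}+m_e\theta^e_{a1})\right]=(m_a^2-m_e^2)\,{\rm Im}\big(\theta^e_{1a}\theta^\ell_{a1}\big)\,,
\ee
which holds because $\theta^\ell$ and $\theta^e$ are hermitian. It gives
\be
{\rm Im}\,D_{11}=\sum_{a=2,3}(r_a-r_1)\frac{m_e^2m_a}{m_a^2-m_e^2}\,{\rm Im}\big(\theta^e_{1a}\theta^\ell_{a1}\big)+{\cal O}\Big(\frac{m_e^2}{m_\mu}\theta^3\Big)\,.
\ee
Expanding in the mass ratios yields (\ref{D12}) and (\ref{D11}). Finally, $f^2C^{H\ell}_{12}=\sum_ac'_a(\epsilon^\ell_a)^2V^{\ell*}_{a1}V^\ell_{a2}$. Inserting $V^\ell_{12}\simeq-\theta^\ell_{12}$ and $V^{\ell*}_{21}\simeq(m_e/m_\mu)\theta^e_{12}$ gives (\ref{CH}).

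Chirality-preserving operators with three derivatives also produce dipoles through the equations of motion. These are products of $m$ with a hermitian matrix of the type (\ref{CH}). Their diagonal entries are real. Their $e\mu$ entries are smaller than (\ref{D12}) by a factor of order $\epsilon_2^2$, or $N\epsilon_2^2\sim10^{-3}$ if they carry no loop factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Corrections to the large-$N$ limit}\label{app:N}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The selection rules implied by (\ref{chi}) hold to all orders in lepton loops. A $\mu\to e$ amplitude needs a factor $\theta_{12}$ or $\theta_{13}\theta_{32}$. A flavor-conserving CP-odd amplitude needs at least two powers of $\theta$. In the matching at $m_*$, a lepton loop adds off-diagonal entries of order $\epsilon_a\epsilon_b\theta_{ab}/N$ to the strong-sector coefficients. In the benchmark this changes (\ref{D12}) by a relative amount $\epsilon_2^2/N$.

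Loops also correct the flow. Covariance under rotations of the elementary fields implies $\dot\epsilon^\psi=-\Gamma^\psi(X^\ell,X^e)\,\epsilon^\psi$ at every order. To first order in the off-diagonal entries of $X$, the symmetry makes $\Gamma_{aa}$ real and fixes
\be
\Gamma^\psi_{ab}=\frac12\big(\beta_{ab}X^\psi_{ab}+\beta'_{ab}X^{\psi'}_{ab}\big)\,,\qquad a\ne b\,.
\ee
Here $\psi'$ is the other chirality, and $\beta,\beta'$ are real functions of the diagonal couplings, which may differ for the two chiralities. Eq.~(\ref{RG}) corresponds to $\beta=1$ and $\beta'=0$, with corrections of order $1/N$. We insert $X_{aa}=\epsilon_a^2$ and $X_{ab}=-\epsilon_a\epsilon_b\theta_{ab}$ in $\dot X=-\Gamma X-X\Gamma^\dagger$. The terms $\Gamma_{aa}$ cancel in the equation for $\theta$, leaving
\be
\dot\theta^\psi_{ab}=-\frac12\big(\beta_{ba}\epsilon_a^2+\beta_{ab}\epsilon_b^2\big)\theta^\psi_{ab}-\frac12\frac{\epsilon'_a\epsilon'_b}{\epsilon_a\epsilon_b}\big(\beta'_{ba}\epsilon_a^2+\beta'_{ab}\epsilon_b^2\big)\theta^{\psi'}_{ab}\,,
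\ee
where $\epsilon_a$ and $\epsilon'_a$ refer to $\psi$ and $\psi'$.

Take $\epsilon_a=\epsilon'_a$, as in the benchmark once the UV transient has decayed, and suppose $|\beta-1|+|\beta'|\le\delta<1$. Then $\Theta=\max_\psi|\theta^\psi_{ab}|$ obeys
\be
\dot\Theta\le-\frac{1-\delta}{2}\left(\epsilon_a^2+\epsilon_b^2\right)\Theta\,.
\ee
In the linear regime the exponent of the suppression in (\ref{mono}) is therefore reduced by at most a fraction $\delta$, and no additive source of misalignment appears. For $g_*=4$ one expects $\delta\sim0.1$. As an illustration, $\delta=0.2$ would turn (\ref{thetamax}) into roughly $(1.2\times10^{-3})^{0.8}\simeq5\times10^{-3}$, still below the value $0.016$ allowed at $f=1$~TeV. For $g_*\sim4\pi$ we have no control over $\delta$, and the attractiveness of the aligned flow becomes an additional assumption.

\begin{thebibliography}{99}\small
\bibitem{Kaplan} D.~B.~Kaplan, Nucl.\ Phys.\ B {\bf365} (1991) 259.
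\bibitem{bulk} Y.~Grossman and M.~Neubert, hep-ph/9912408; T.~Gherghetta and A.~Pomarol, hep-ph/0003129.
\bibitem{Redi} M.~Redi, ``Leptons in Composite MFV,'' arXiv:1306.1525.
\bibitem{GRRV} A.~Glioti, R.~Rattazzi, L.~Ricci and L.~Vecchi, ``Exploring the Flavor Symmetry Landscape,'' arXiv:2402.09503.
\bibitem{multi} L.~Vecchi, arXiv:1206.4701; G.~Panico and A.~Pomarol, arXiv:1603.06609.
\bibitem{FNSV} M.~Frigerio, M.~Nardecchia, J.~Serra and L.~Vecchi, ``The Bearable Compositeness of Leptons,'' arXiv:1807.04279.
\bibitem{JILA} T.~S.~Roussy et al., Science {\bf381} (2023) 46, arXiv:2212.11841.
\bibitem{ARS} K.~Agashe, L.~Ricci and R.~Sundrum, ``Partial Compositeness: from Anarchy to Symmetry,'' arXiv:2507.05332.
\bibitem{DEPS} A.~Di~Lecce, M.~Ekhterachian, M.~Pesut and S.~Stelzl, ``The Silence of the Dipoles: Accidental Symmetries in Lepton Flavor,'' arXiv:2610.10718.
\bibitem{FPP} F.~Feruglio, P.~Paradisi and A.~Pattori, arXiv:1509.03241.
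\bibitem{GW} W.~D.~Goldberger and M.~B.~Wise, hep-ph/9907447; R.~Rattazzi and A.~Zaffaroni, hep-th/0012248.
\bibitem{NS} A.~E.~Nelson and M.~J.~Strassler, hep-ph/0006251 and hep-ph/0104051.
\bibitem{GIM} G.~Cacciapaglia et al., ``A GIM Mechanism from Extra Dimensions,'' arXiv:0709.1714.
\bibitem{CFW} C.~Cs\'aki, A.~Falkowski and A.~Weiler, ``A Simple Flavor Protection for RS,'' arXiv:0806.3757.
\bibitem{AS} N.~Arkani-Hamed and M.~Schmaltz, hep-ph/9903417.
\bibitem{HS} B.~von Harling and G.~Servant, arXiv:1612.02447; A.~Ahmed et al., arXiv:1905.09833.
\bibitem{CP} R.~Contino and A.~Pomarol, ``Holography for Fermions,'' hep-th/0406257.
\bibitem{SILH} G.~F.~Giudice, C.~Grojean, A.~Pomarol and R.~Rattazzi, hep-ph/0703164.
\bibitem{MEG} K.~Afanaciev et al.\ (MEG~II), arXiv:2504.15711.
\bibitem{muon} Y.~Kuno and Y.~Okada, hep-ph/9909265; R.~Kitano, M.~Koike and Y.~Okada, hep-ph/0203110.
\bibitem{Edelman} A.~Edelman, SIAM J.\ Matrix Anal.\ Appl.\ {\bf9} (1988) 543.
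\bibitem{anarchy} S.~J.~Huber, hep-ph/0303183; K.~Agashe, G.~Perez and A.~Soni, hep-ph/0408134.
\bibitem{RW} M.~Redi and A.~Weiler, ``Flavor and CP Invariant Composite Higgs Models,'' arXiv:1106.6357.
\end{thebibliography}

\end{document}
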